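# Dispersive estimates for 1D matrix Schrödinger operators without spectral assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove dispersive and local decay estimates for the non-self-adjoint matrix Schrödinger operators obtained by linearizing NLS on the line. Threshold resonances, threshold eigenvalues and embedded eigenvalues are all allowed. After compression by a canonical projection of finite corank, the flow decays like $|t|^{-1/2}$ if the potentials have a finite first moment. If they have a finite third moment, it decays locally like $|t|^{-3/2}$ modulo a finite rank term. These moment exponents and the weights are optimal, and the off-diagonal potential needs only half as much decay as the diagonal one. The uncompressed flow disperses on a subspace of finite codimension if and only if the Krein form is non-degenerate on the generalized eigenfunctions. This always holds when $L_-\ge0$, but it can fail for compactly supported potentials.

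## 1. Introduction

This article concerns the flow generated on the real line by

$$
\mathcal H=\begin{bmatrix}-\partial_x^2+\mu-V_1&-V_2\\ V_2&\partial_x^2-\mu+V_1\end{bmatrix}=\sigma_3L,\qquad L=-\partial_x^2+\mu-W,\qquad W=\begin{bmatrix}V_1&V_2\\V_2&V_1\end{bmatrix}.
$$

Here $\mu>0$, the potentials are real, and $\sigma_1,\sigma_3$ are the usual Pauli matrices. The essential spectrum is $\Sigma=(-\infty,-\mu]\cup[\mu,\infty)$. We write $L_\pm=-\partial_x^2+\mu-V_1\mp V_2$.

Our starting point is a theorem of Li [Li, Theorem 1.4]. Away from the discrete spectrum, it gives $|t|^{-1/2}$ decay from $L^1$ to $L^\infty$, and $|t|^{-3/2}$ decay with weights $\langle x\rangle^2$ after subtraction of a rank two operator. It has six hypotheses:

- (A1) $W\ge0$.
- (A2) $L_-\ge0$.
- (A3) $|W(x)|\lesssim e^{-(\sqrt{2\mu}+\varepsilon)|x|}$.
- (A4) There are no eigenvalues in the interior of $\Sigma$.
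- (A5) There is a bounded solution $\Psi\ne0$ of $\mathcal H\Psi=\mu\Psi$.
- (A6) $\int e^{\pm\sqrt{2\mu}\,y}(W\Psi)_2(y)\,dy=0$.

We replace (A3) by an optimal moment condition and remove the other five.

### 1.1. Motivation

Perturbations of a solitary wave of $i\partial_t\psi+\partial_x^2\psi+F(|\psi|^2)\psi=0$ are governed to first order by such an operator, and decay of $e^{it\mathcal H}$ is the basic input for asymptotic stability. The hypotheses above are restrictive in this setting. Condition (A6) holds for the cubic equation, but in general it imposes two further equations on the resonance. For sign-changing profiles, (A2) fails. It is therefore natural to ask what remains true when only decay of the potentials is known.

### 1.2. Main results

Throughout, $0\le\gamma\le2$.

**Assumption 1.1.** We say that $(D_\gamma)$ holds if $V_1,V_2\in L^1(\mathbb R)$ are real and

$$
\int\langle x\rangle^{1+\gamma}|V_1|\,dx+\sum_{n\in\mathbb Z}\langle n\rangle^{1+\gamma}\Big(\int_n^{n+1}|V_2|\,dx\Big)^2<\infty .
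$$

This holds if $\langle x\rangle^{1+\gamma}W\in L^1$. It also holds if $|V_1|\lesssim\langle x\rangle^{-2-\gamma-\varepsilon}$ and $|V_2|\lesssim\langle x\rangle^{-1-\gamma/2-\varepsilon}$.

The operator $\mathcal H$ generates a group on $H^1$ that preserves the Krein form $[f,g]=\langle\sigma_3f,g\rangle$. Let $N_\lambda=\bigcup_j\ker(\mathcal H-\lambda)^j\subset H^1$ be the root space at $\lambda$, and set

$$
N=\sum_{\lambda\in\mathbb C}N_\lambda,\qquad N^\circ=N\cap N^{[\perp]},\qquad \widehat N=N+\sigma_3N^\circ .
$$

The sum includes embedded and threshold eigenvalues, and $[\perp]$ denotes orthogonality for the Krein form.

**Proposition 1.2.** *Assume $(D_0)$. Then $N$ is finite dimensional, its elements decay exponentially, and the Krein form is non-degenerate on $\widehat N$. If $N^\circ\ne\{0\}$, then $N^\circ$ contains an eigenfunction with eigenvalue in $\Sigma$. If $L_-\ge0$ or $L_+\ge0$, then $N^\circ=\{0\}$.*

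Let $P$ be the projection onto $\widehat N^{[\perp]}$ along $\widehat N$. When $N^\circ=\{0\}$, it commutes with $\mathcal H$ and is the projection onto the continuous spectrum. Define the resonance space

$$
\mathcal R=\{\Psi\in L^\infty:\ P\Psi=\Psi,\ (\mathcal H-\mu)\Psi\in N^\circ\}.
$$

We will see that the limits $\Psi_1(\pm\infty)$ exist and determine $\Psi\in\mathcal R$. Hence $\dim\mathcal R\le2$, and

$$
(\Psi,\Psi')_\infty=\tfrac12\sum_\pm\overline{\Psi_1(\pm\infty)}\,\Psi'_1(\pm\infty)
$$

is an inner product on $\mathcal R$. For an orthonormal basis $\Psi^{(l)}$, put

$$
F_t^+(x,y)=\frac{e^{it\mu}}{\sqrt{-4\pi it}}\sum_l\Psi^{(l)}(x)\Psi^{(l)}(y)^*\sigma_3,\qquad \widetilde F_t^+=e^{-i(x^2+y^2)/4t}F_t^+ .
$$

Finally, let $F_t=F_t^++\sigma_1F_{-t}^+\sigma_1$ and $\widetilde F_t=\widetilde F_t^++\sigma_1\widetilde F_{-t}^+\sigma_1$.

**Theorem 1.3.** *Assume $(D_\gamma)$. The operators $Pe^{it\mathcal H}P$ are uniformly bounded on $L^2$. For all $t\neq0$ they have continuous kernels $K_t$ satisfying*

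$$
|K_t(x,y)|\lesssim|t|^{-\frac12},\tag{1.1}
$$

$$
|K_t(x,y)-F_t(x,y)|\lesssim|t|^{-\frac{1+\gamma}2}(\langle x\rangle+\langle y\rangle)^{\gamma},\tag{1.2}
$$

$$
|K_t(x,y)-\widetilde F_t(x,y)|\lesssim|t|^{-\frac{1+\gamma}2}\langle x\rangle^{\frac\gamma2}\langle y\rangle^{\frac\gamma2}.\tag{1.3}
$$

If $N^\circ=\{0\}$, then $Pe^{it\mathcal H}P=e^{it\mathcal H}P$. Otherwise the left factor $P$ cannot be dropped, even at the cost of finitely many further conditions on the data.

**Theorem 1.4.** *Assume $(D_0)$. The following are equivalent.*

1. *$N^\circ=\{0\}$.*
2. *There is a closed subspace $Z\subset L^1$ of finite codimension such that $\|e^{it\mathcal H}f\|_\infty\lesssim|t|^{-1/2}\|f\|_1$ for all $f\in Z\cap H^1$ and $t\ne0$.*
3. *There are such a subspace $Z$ and a function $\varepsilon(t)\to0$, as $t\to+\infty$, with $\|e^{it\mathcal H}f\|_\infty\le\varepsilon(t)\|f\|_1$ for all $f\in Z\cap H^1$.*

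**Theorem 1.5.** *Fix $\mu>0$.*

1. *For every $\lambda\ge\mu$ there are bounded, compactly supported potentials with $\{0\}\ne N_\lambda\subset N^\circ$.*
2. *There are $V_1=V_2\in C_c^\infty$ satisfying (A1)–(A3) for which $\mu$ is an eigenvalue.*
3. *There is a smooth $V_1=O(\langle x\rangle^{-2})$ such that, with $V_2=0$, there are no eigenvalues and (1.1) fails for $e^{it\mathcal H}$.*
4. *Let $\theta\in(0,2)\setminus\{1\}$. In each of the classes*
$$
V_1=O(\langle x\rangle^{-2-\theta}),\ V_2=0\qquad\text{and}\qquad V_1\in C_c^\infty,\ V_2=O(\langle x\rangle^{-1-\theta/2})
$$
*there are smooth potentials for which the bound $|K_t-F_t|\lesssim|t|^{-(1+\gamma)/2}\langle x\rangle^n\langle y\rangle^n$, $|t|\ge1$, fails for all $\gamma>\theta$ and all $n$.*

Several comments are in order.

1. Under (A1)–(A6), $P$ is the projection $P_{\rm s}$ of [Li], and $\dim\mathcal R=1$ by [Li, Lemma 4.5]. Thus (1.1) and (1.2) with $\gamma=2$ contain Li's theorem, while (1.3) halves its weights. Under (A2) and $(D_\gamma)$ alone, all three estimates hold for $e^{it\mathcal H}P$.

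2. In general, Theorem 1.3 says that for $f\in L^1\cap H^1\cap N^{[\perp]}$, the solution $e^{it\mathcal H}f$ is an element of $N^\circ$ plus a term of size $|t|^{-1/2}$. By Theorems 1.4 and 1.5(1), the stronger statement that the flow always disperses on a subspace of finite codimension is false.

3. The free kernel shows that the powers of $\langle x\rangle$ and $\langle y\rangle$ in (1.2) and (1.3) cannot be lowered. By Theorem 1.5(3)–(4), the exponent $1+\gamma$ in $(D_\gamma)$ cannot be lowered for $V_1$, nor for $V_2$ when $\gamma>0$. We do not claim optimality of the condition on $V_2$ at $\gamma=0$, or of $(D_\gamma)$ within the non-resonant class.

4. It is asked in [Li] whether (A6) is needed to exclude threshold eigenvalues. Theorem 1.5(2) shows that (A1)–(A3) do not exclude them.

### 1.3. Previous works

For regular thresholds and no embedded eigenvalues, dispersive estimates for $\mathcal H$ are due to Buslaev–Perel'man [BP] and Krieger–Schlag [KS]; see also [CG], and [CM] for charge transfer models. The closest result to ours is [Li]. For the cubic soliton, an explicit distorted Fourier theory is developed in [LL]. Collot–Germain–Pacherie [CGP] exclude eigenvalues in $\Sigma$ for linearizations at one-dimensional ground states. Erdoğan–Schlag [ES] treat threshold singularities in three dimensions under positivity assumptions and (A4).

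For scalar operators, Wiener's lemma was used by Goldberg–Schlag [GS], and Goldberg [Go] proved the resonant weighted estimate. The first and third moment conditions were reached in [EKMT] and [EHT], respectively. Self-adjoint matrix potentials are treated in [NW].

We borrow several ideas. The Wiener algebra method comes from these scalar works, and an operator-valued form appears in [BG]. Dividing out the threshold kernel is in the spirit of [JN]. Removing an embedded eigenvalue by a finite rank perturbation is a familiar self-adjoint device [AHS]. The bound on Jordan chains is Pontryagin's argument; see [CPV, CP] for its use for NLS. The contour argument follows [ES], and the phases in $\widetilde F_t$ occur in the free estimate [Li, Proposition 2.3].

### 1.4. Organization of the article

Section 2 replaces $\mathcal H$ by a finite rank perturbation from which given eigenvalues have been removed. Sections 3 and 4 solve its resolvent equation in a weighted Wiener algebra, at all energies at once. Theorem 1.3 is proved in Section 5. Sections 6 and 7 contain the proofs of Theorems 1.4 and 1.5.

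### 1.5. Notation

We write $\langle f,g\rangle=\int f^*g$, $m=\sqrt{2\mu}$, $|W|=|V_1|+|V_2|$ and $x_\pm=\max(\pm x,0)$. The standard basis of $\mathbb C^2$ is $\underline e_1,\underline e_2$, the Dirac mass at the origin is $\delta_0$, and $C_0$ denotes the continuous functions vanishing at infinity. The operator with $W=0$ is $\mathcal H_0$. Implicit constants may depend on $\mathcal H$ and $\gamma$.

## 2. Root spaces and the compressed operator

In Sections 2–5 we assume $(D_\gamma)$. Since $W\in L^1$, multiplication by $W$ is compact from $H^1$ to $H^{-1}$. For large $C$, the operator $\sigma_3(L+C)$ is self-adjoint on $H^1$ with the inner product $\langle(L+C)f,g\rangle$, because its inverse is bounded and symmetric there. Hence its bounded perturbation $\mathcal H$ generates a group $e^{it\mathcal H}$ on $H^1$.

The operator $\mathcal H$ is symmetric for the Krein form. So the group preserves this form, and $[N_\lambda,N_{\lambda'}]=0$ unless $\lambda'=\bar\lambda$. We also have $\sigma_1\mathcal H\sigma_1=-\mathcal H$.

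For $\lambda\notin\Sigma$, the map $\mathcal H-\lambda:H^1\to H^{-1}$ is Fredholm of index zero. Moreover,

$$
\|(\mathcal H_0-\lambda)^{-1}\|_{L^1\to L^\infty}\lesssim|\lambda|^{-1/2},\qquad|\lambda|\ge2\mu,\tag{2.1}
$$

including the boundary values on $\Sigma$. By the analytic Fredholm theorem, the spectrum outside $\Sigma$ consists of isolated eigenvalues of finite algebraic multiplicity.

**Lemma 2.1.** *For every $c>0$ there is $\nu\in C_0$ with $\nu(x)\ge e^{-c|x|}$, $\nu(x)\le e^{c|x-y|}\nu(y)$, and*

$$
\int\langle x\rangle^{1+\gamma}(|V_1|+\nu|V_2|)\,dx<\infty,\qquad\int_{|y|\ge R}e^{-c|x-y|}|W(y)|\,dy\le\varepsilon_R\,\nu(x),
$$

*where $\varepsilon_R\le1$ and $\varepsilon_R\to0$ as $R\to\infty$.*

*Proof.* Choose $\omega\ge1$ tending to infinity so slowly that $w_n=\int_n^{n+1}\omega|W|$ satisfies $\sum w_n+\sum\langle n\rangle^{1+\gamma}w_n^2<\infty$. Take $\nu=e^{-c|x|}+e^{-c|\cdot|}*(\omega|W|)$. The first integral is finite by Young's inequality in weighted $\ell^2$, and the other properties are immediate. ∎

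**Lemma 2.2.** *Let $u\in C_0$ solve $(\mathcal H-\lambda)u=h$, where $\lambda\in\mathbb C$ and $e^{\varepsilon|x|}h\in L^1$ for some $\varepsilon>0$. Then $u$ and $u'$ decay exponentially.*

*Proof.* By symmetry, assume $\operatorname{Re}\lambda\ge0$. Let $\kappa=\sqrt{\mu+\lambda}$, take $c>0$ small, and put $w=\min(e^{c|x|},n)$. From $u_2=(2\kappa)^{-1}e^{-\kappa|\cdot|}*((Wu)_2-h_2)$ we obtain, uniformly in $n$,

$$
w|u_2|\lesssim\nu\,(\|wu\|_\infty+1).
$$

If $\lambda\notin[\mu,\infty)$, the same argument applies to $u_1$.

Suppose $\lambda=\mu+k^2$ with $k\ge0$. Then $q=(Wu)_1+h_1$ satisfies $\langle x\rangle q\in L^1$. Since $u_1\to0$,

$$
u_1(x)=-\int_x^\infty\frac{\sin k(y-x)}k\,q(y)\,dy .
$$

For $x\ge R$ this gives

$$
w|u_1|\lesssim1+(\|wu\|_\infty+1)\int_R^\infty\langle y\rangle(|V_1|+\nu|V_2|)\,dy,
$$

and the case $x\le-R$ is analogous.

In both cases, taking $R$ large yields $\|wu\|_\infty\le\frac12\|wu\|_\infty+C$. Let $n\to\infty$. The decay of $u'$ follows from the equation. ∎

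**Lemma 2.3.** *Each $N_\lambda$ is finite dimensional and consists of exponentially decaying functions. The set of eigenvalues is bounded.*

*Proof.* The decay follows from Lemma 2.2 by induction. An eigenfunction satisfies $u=(\mathcal H_0-\lambda-i0)^{-1}\sigma_3Wu$, so (2.1) bounds $|\lambda|$.

Let $\lambda\in\Sigma$. The eigenspace has dimension at most four, so it suffices to bound the lengths of Jordan chains. Suppose $(\mathcal H-\lambda)^{2n}u=0\ne(\mathcal H-\lambda)^{2n-1}u$. The vectors $(\mathcal H-\lambda)^ju$, $n\le j<2n$, span an invariant space of dimension $n$ on which the Krein form vanishes. Hence $\langle Lv,v\rangle=[\mathcal Hv,v]=0$ on this space. By the min-max principle, $n$ is at most the number of non-positive eigenvalues of $L$, which is finite. ∎

Let $M$ be a finite dimensional sum of root spaces. Put $M^\circ=M\cap M^{[\perp]}$ and $\widehat M=M+\sigma_3M^\circ$.

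**Lemma 2.4.** *The Krein form is non-degenerate on $\widehat M$. Let $P$ be the projection onto $\widehat M^{[\perp]}$ along $\widehat M$.*

1. *We have $P\mathcal HP=\mathcal H_A:=\sigma_3(L-A)$, where $A$ is Hermitian and of finite rank. Moreover $|A(x,y)|\le\chi(x)\chi(y)$, with $e^{\varepsilon|x|}\chi\in L^1$ for some $\varepsilon>0$.*
2. *If $N_\lambda\subset M$, then $\mathcal H_A-\lambda$ is injective on $PH^1$.*
3. *If $M=N_{\lambda_0}$ with $\lambda_0$ real, every eigenvalue $\lambda\ne\lambda_0$ of $\mathcal H$ is an eigenvalue of $\mathcal H_A$.*
4. *For large $|\operatorname{Im}z|$, we have $P(\mathcal H-z)^{-1}P=(\mathcal H_A-z)^{-1}P$.*

*Proof.* Suppose $v+\sigma_3v_0\in M^{[\perp]}$ with $v\in M$ and $v_0\in M^\circ$. Pairing with $v_0$ gives $\|v_0\|_2^2=0$. Thus $\widehat M\cap M^{[\perp]}=M^\circ$. If $v\in\widehat M\cap\widehat M^{[\perp]}$, it follows that $v\in M^\circ$, and so $\|v\|_2^2=[\sigma_3v,v]=0$. This proves non-degeneracy.

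With $Q=I-P$, we have $P^*=\sigma_3P\sigma_3$ and $A=Q^*L+LQ-Q^*LQ$. Its kernel is built from functions in $\sigma_3\widehat M+L\widehat M$. For $v\in M$,

$$
Lv=\sigma_3\mathcal Hv,\qquad L\sigma_3v=\mathcal Hv+(\sigma_3W-W\sigma_3)v .
$$

This proves (1).

The spaces $M^{[\perp]}$ and $M^\circ$ are invariant under $\mathcal H$, and $Qu\in M^\circ$ for $u\in M^{[\perp]}$. Hence $\mathcal H_APu=P\mathcal Hu$ on $M^{[\perp]}$, which gives (3) and (4).

Finally, if $u=Pu$ and $\mathcal H_Au=\lambda u$, then

$$
(\mathcal H-\lambda)u\in\widehat M\cap M^{[\perp]}=M^\circ .\tag{2.2}
$$

For $u\in H^1$ this implies $u\in M+N_\lambda$, and (2) follows. ∎

## 3. Estimates for a reference resolvent

Fix $M$ as in Lemma 2.4. Choose $0<c\le m/8$ such that $e^{3c|x|}\chi\in L^1$ and $e^{3c|x|}\widehat M\subset L^1$, and take $\nu$ from Lemma 2.1.

To avoid the pole of the free resolvent, we add and subtract a point interaction:

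$$
L-A-(\mu+k^2)\sigma_3=\begin{bmatrix}-\partial_x^2+\delta_0-k^2&0\\0&-\partial_x^2+m^2+k^2\end{bmatrix}-\mathcal W,\qquad\mathcal W=W+A+\delta_0\,\underline e_1\underline e_1^\top .
$$

The diagonal operator has Green function $G=\operatorname{diag}(G_1,G_2)$, where

$$
G_1(x,y;k)=\frac{\mathbf 1_{xy>0}}2\int_{||x|-|y||}^{|x|+|y|}e^{iks}\,ds+\frac{e^{ik(|x|+|y|)}}{1-2ik},\qquad G_2(x,y;k)=\frac{e^{-\sqrt{m^2+k^2}\,|x-y|}}{2\sqrt{m^2+k^2}} .
$$

Thus $G_j=\int e^{iks}\Gamma_j(x,y,s)\,ds$. With $K_0$ the modified Bessel function,

$$
\Gamma_1=\tfrac12\mathbf 1_{xy>0}\mathbf 1_{||x|-|y||<s<|x|+|y|}+\tfrac12e^{-(s-|x|-|y|)/2}\mathbf 1_{s>|x|+|y|},\qquad\Gamma_2=\tfrac1{2\pi}K_0\big(m\sqrt{(x-y)^2+s^2}\big).
$$

Set

$$
\zeta(k)=\frac{-2ik}{1-2ik},\qquad DG(k)=\frac{G(k)-G(0)}k,\qquad p_\pm(x)=1+x_\pm,
$$

$$
\phi_1^0=\zeta(k)\Big(\cos kx+\frac{\sin k|x|}{2k}\Big)\underline e_1,\qquad\phi_2^0=\sin(kx)\,\underline e_1 .
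$$

Direct computation gives

$$
DG(x,y;0)=i\sum_\pm p_\pm(x)p_\pm(y)\,\underline e_1\underline e_1^\top .\tag{3.1}
$$

For real $k\ne0$ it also gives $G(k)^*=G(-k)$ and

$$
G(x,y;k)-G(x,y;-k)=\frac ik\sum_{j=1}^2\phi_j^0(x,k)\phi_j^0(y,k)^* .\tag{3.2}
$$

Let $\beta\in\{0,c\}$ and $S_\beta=\{0\le\operatorname{Im}k\le\beta\}$. For $a(k)=\int e^{iks}\hat a(ds)$, define

$$
|a|_x=\int\Big(1+\frac{|s|}{\langle x\rangle}\Big)^\gamma e^{\beta s_-}\,|\hat a|(ds).
$$

Let $\mathcal M$ be the Banach algebra with norm $|a|_0$, and let $\mathcal M^{\rm ac}$ be its ideal of absolutely continuous measures. Elements of $\mathcal M$ are continuous on $S_\beta$, and $|a(k)|\le|a|_x$ there. We also have $|ab|_x\le|a|_0|b|_x$. These norms are lower semicontinuous under locally uniform convergence in $k$, which justifies the uses of Minkowski's inequality below.

**Lemma 3.1.** *If $|b|_y\le1$, then, with all kernels evaluated at $(x,y)$,*

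$$
|G_1b|_x\lesssim\min(\langle x\rangle,\langle y\rangle)\langle y\rangle^\gamma,\qquad|\zeta G_1b|_x\lesssim\langle y\rangle^\gamma,\qquad|DG_1\,b|_x\lesssim\langle x\rangle\langle y\rangle^{1+\gamma},
$$

$$
|G_2b|_x+|DG_2\,b|_x\lesssim e^{-3c|x-y|}.
$$

*Proof.* We use $(e^{iks}-1)/k=i\int_0^se^{iks'}ds'$ and

$$
\zeta G_1=\frac{\mathbf 1_{xy>0}\big(e^{ik||x|-|y||}-e^{ik(|x|+|y|)}\big)+\zeta e^{ik(|x|+|y|)}}{1-2ik}.
$$

The measures of $G_1$, $\zeta G_1$ and $DG_1$ are supported in $s\ge0$. Put $\tau=(s-|x|-|y|)_+$. The integrals of $\langle\tau\rangle^\gamma$ against their total variations are bounded by constant multiples of $\min(\langle x\rangle,\langle y\rangle)$, $1$ and $\langle x\rangle\langle y\rangle$, respectively. The first three estimates now follow from

$$
1+\frac{|s+s'|}{\langle x\rangle}\lesssim\langle y\rangle\langle\tau\rangle\Big(1+\frac{|s'|}{\langle y\rangle}\Big),\qquad s\ge0 .
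$$

For $G_2$, the left side is $\lesssim\langle s\rangle\langle x-y\rangle(1+|s'|/\langle y\rangle)$ for all $s$. Since $K_0(r)\lesssim r^{-1/2}e^{-r}$, we have $\int\langle s\rangle^{1+\gamma}e^{c|s|}\Gamma_2\,ds\lesssim e^{-m|x-y|/2}$. The last estimate follows. ∎

For $\alpha\in\{0,1\}$, let $Y_\alpha$ be the Banach space of continuous functions $u:\mathbb R\times S_\beta\to\mathbb C^2$ with

$$
\|u\|_{Y_\alpha}=\sup_x\,\langle x\rangle^{-\alpha}\big(|u_1(x,\cdot)|_x+\nu(x)^{-1}|u_2(x,\cdot)|_x\big)<\infty .
$$

It is a module over $\mathcal M$. Let $X_\alpha$ be the subspace of functions independent of $k$. All operators below act pointwise in $k$. A bound on $Y_\alpha$ therefore gives the same bound on $X_\alpha$ for each fixed $k\in S_\beta$.

If $\|u\|_{Y_\alpha}\le1$, then, as measures in $y$,

$$
|(\mathcal Wu)_1|_y\lesssim\langle y\rangle^\alpha\varrho,\qquad|(\mathcal Wu)_2|_y\lesssim\langle y\rangle^\alpha(|W|+\chi),\qquad\varrho:=|V_1|+\nu|V_2|+\chi+\delta_0 .\tag{3.3}
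$$

By Lemma 2.1, $\int\langle y\rangle^{1+\gamma}d\varrho<\infty$. Define

$$
B=G\mathcal W=B_{\le R}+B_{>R},\qquad B_{>R}=G\,\mathbf 1_{|y|>R}\mathcal W .
$$

**Lemma 3.2.**

1. *The operator $B$ is bounded on $Y_0$ and on $Y_1$, and $\|B_{>R}\|\to0$ on both spaces. Both $B_{\le R}:Y_1\to Y_0$ and $DG\,\mathcal W:Y_0\to Y_1$ are bounded. The values at each $x$ of all these operators lie in $\mathcal M^{\rm ac}$.*
2. *There is a decomposition $B=B_0+\sum_{i\in I}\varphi_i\ell_i$, the same for both values of $\beta$. Here $I$ is finite, $\|B_0\|_{Y_1\to Y_1}\le\frac12$, $\varphi_i\in X_1$, and $\ell_i:Y_1\to\mathcal M^{\rm ac}$ is bounded.*
3. *Suppose $u\in Y_1$, $\sup_x|u_1|_x<\infty$, and $u_2=G_2(\mathcal Wu+h)_2$, where $h$ is independent of $k$ and $e^{3c|x|}h\in L^1$. Then $u\in Y_0$. The same holds for fixed $k$, with $X_\alpha$ in place of $Y_\alpha$.*

*Proof.* For (1), combine Lemmas 2.1 and 3.1 with (3.3) and the inequality $\min(\langle x\rangle,\langle y\rangle)\le\langle x\rangle^\alpha\langle y\rangle^{1-\alpha}$.

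For (2), fix $R$ with $\|B_{>R}\|\le\frac14$. For $|y|\le R$ the norms $|\cdot|_y$ are comparable, and $x\mapsto G(x,y)\in\mathcal M$ is continuous, uniformly in such $y$. By Lemma 3.1, both $\langle x\rangle^{-1}|G_1b|_x$ and $\nu(x)^{-1}|G_2b|_x$ tend to zero as $|x|\to\infty$, uniformly for $|y|\le R$ and $|b|_y\le1$. Hence $B_{\le R}$ is within $\frac14$ of an operator

$$
u\mapsto\sum_i\eta_i(x)\,(B_{\le R}u)(x_i),
$$

where the $\eta_i\in C_c$ form a fine partition of unity on a long interval.

For (3), note that $|(\mathcal Wu)_2|_y\lesssim|V_2|+\langle y\rangle\nu|V_1|+\chi$. Apply Lemma 2.1, using $\nu(y)\le e^{c|x-y|}\nu(x)$ for the middle term. ∎

For fixed $k\ne0$ the kernel $G_1$ is bounded. By (3), every solution $u\in X_1$ of $u=G(k)(\mathcal Wu+h)$ then belongs to $X_0$.

## 4. Inversion of the resolvent equation

Let $T=I-B$, and let $\mathcal R_A$ be the kernel of $T(0)$ on $X_1$. It is finite dimensional by Lemma 3.2(2).

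**Lemma 4.1.** *The space $\mathcal R_A$ lies in $X_0$ and equals the space of bounded solutions of $\mathcal H_A\Psi=\mu\Psi$. For $\Psi\in\mathcal R_A$ and $v\in X_1$,*

$$
\Psi_1(\pm\infty)=\int p_\pm(\mathcal W\Psi)_1,\qquad\langle\mathcal W\Psi,T(0)v\rangle=0.\tag{4.1}
$$

*If $\mu$ is not an eigenvalue of $\mathcal H_A$, then $(\cdot,\cdot)_\infty$ is an inner product on $\mathcal R_A$.*

*Proof.* If $\Psi\in\mathcal R_A$, then $\Psi=(I-B_{>R}(0))^{-1}B_{\le R}(0)\Psi\in X_0$ for large $R$.

Conversely, a bounded solution satisfies $\Psi_2=G_2(0)(\mathcal W\Psi)_2$, so it lies in $X_0$. The difference $\Psi_1-G_1(0)(\mathcal W\Psi)_1$ is then a bounded solution of $-v''+\delta_0v=0$, and hence vanishes.

The first identity in (4.1) follows from $G_1(x,y;0)=1+\mathbf 1_{xy>0}\min(|x|,|y|)$. The second follows from the symmetry of $\mathcal W$ and $G(0)$. All integrals converge absolutely by (3.3).

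If $\Psi_1(\pm\infty)=0$, then $\Psi\in C_0$. Lemma 2.2, with $h=\sigma_3A\Psi$, gives $\Psi\in H^1$. This proves the last claim. ∎

Choose a projection $\Pi=\sum_{i\in J}\Psi^{i}\ell_i$ of $X_1$ onto $\mathcal R_A$, with each $\ell_i$ a finite combination of point evaluations. It extends to a bounded map $Y_1\to Y_0$. Define

$$
T^\sharp=T-\tfrac i2\,DG\,\mathcal W\Pi .
$$

This operator is bounded on $Y_1$. Since $T(k)\Pi=-k\,DG(k)\mathcal W\Pi$ and $\zeta^{-1}=1+\frac i{2k}$,

$$
T^\sharp(k)=T(k)\big(I-\Pi+\zeta(k)^{-1}\Pi\big),\qquad k\ne0.\tag{4.2}
$$

By (3.1) and (4.1),

$$
\langle\mathcal W\Psi,T^\sharp(0)v\rangle=(\Psi,\Pi v)_\infty,\qquad\Psi\in\mathcal R_A,\ v\in X_1.\tag{4.3}
$$

**Lemma 4.2.** *There are $d\in1+\mathcal M^{\rm ac}$ and a bounded operator $\mathcal C$ on $Y_1$ with $T^\sharp\mathcal C=d$, for both values of $\beta$. For $k\in S_c$, the operator $T^\sharp(k)$ on $X_1$ is invertible if and only if it is injective, and this happens if and only if $d(k)\ne0$.*

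*Proof.* Put $\varphi_i=\frac i2DG\,\mathcal W\Psi^i$ for indices in $J$. Then $T^\sharp=I-B_0-\sum_{I\cup J}\varphi_i\ell_i$. With $U=(I-B_0)^{-1}$, define

$$
\Theta=(\delta_{ij}-\ell_iU\varphi_j),\qquad d=\det\Theta,\qquad\mathcal C=dU+\sum_{i,j}U\varphi_i(\operatorname{adj}\Theta)_{ij}\ell_jU .
$$

The invertibility assertions and $T^\sharp\mathcal C=d$ are Cramer's rule.

We have $\ell_iU\varphi_j\in\mathcal M^{\rm ac}$ if $i\in I$ or $j\in J$. The remaining entries are constant modulo $\mathcal M^{\rm ac}$. Thus $\Theta$ is triangular with unit diagonal modulo $\mathcal M^{\rm ac}$, and $d\in1+\mathcal M^{\rm ac}$. ∎

**Proposition 4.3.** *For $k\in S_c\setminus\{0\}$, we have $d(k)=0$ if and only if $\mu+k^2$ is an eigenvalue of $\mathcal H_A$. If $\mu$ is not an eigenvalue of $\mathcal H_A$, then $d(0)\ne0$.*

*Proof.* Let $k\ne0$. An eigenfunction $u$ decays exponentially, so $u=G(k)\mathcal Wu$. Hence $u\in X_0$, and $d(k)=0$ by (4.2).

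Conversely, suppose $0\ne u\in X_1$ and $T(k)u=0$. Then $u\in X_0$, and $q=\mathcal Wu$ is a finite measure. If $\operatorname{Im}k>0$, then $u=G(k)q\in C_0$.

If $k$ is real, then $\langle q,G(k)q\rangle=\langle\mathcal Wu,u\rangle$ is real. By (3.2), $\langle\phi_j^0,q\rangle=0$ for both $j$, so $G(k)q=G(-k)q$. At each end of the line, $u_1$ is therefore asymptotic both to a multiple of $e^{ik|x|}$ and to a multiple of $e^{-ik|x|}$. Again $u\in C_0$. In either case, Lemma 2.2 shows that $u$ is an eigenfunction.

Finally, let $T^\sharp(0)v=0$. If $\mu$ is not an eigenvalue, (4.3) and Lemma 4.1 give $\Pi v=0$. Then $T(0)v=0$, so $v=\Pi v=0$. ∎

*Proof of Proposition 1.2.* Given $\lambda_0\ge\mu$, take $M=N_{\lambda_0}$. By Lemma 2.4(2) and Proposition 4.3, $d(\pm\sqrt{\lambda_0-\mu})\ne0$. Since $d$ is continuous on $S_c$, the operator $\mathcal H_A$ has no eigenvalues in a complex neighborhood of $\lambda_0$. By Lemma 2.4(3), $\lambda_0$ is not an accumulation point of eigenvalues of $\mathcal H$.

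The same holds for $\lambda_0\le-\mu$ by symmetry. Lemma 2.3 now gives $\dim N<\infty$ and exponential decay. Lemma 2.4 gives non-degeneracy on $\widehat N$.

If the invariant space $N^\circ$ is nonzero, it contains an eigenfunction $\psi$, say with eigenvalue $\lambda$. If $\lambda\notin\Sigma$, the Riesz projections $P_\lambda,P_{\bar\lambda}$ give

$$
\|\psi\|_2^2=[P_\lambda\psi,\sigma_3\psi]=[\psi,P_{\bar\lambda}\sigma_3\psi]=0,
$$

which is impossible. Thus $\lambda\in\Sigma$.

Put $u=\psi_1+\psi_2$ and $v=\psi_1-\psi_2$. Then $L_+u=\lambda v$, $L_-v=\lambda u$, and

$$
\langle L_+u,u\rangle=\langle L_-v,v\rangle=\lambda[\psi,\psi]=0 .
$$

If $L_-\ge0$, this forces $L_-v=0$. Hence $u=0$ and then $v=0$, a contradiction. The case $L_+\ge0$ is the same. ∎

## 5. Dispersive estimates

From now on $M=N$. Then $P$ commutes with $\sigma_1$, and (2.2) gives $\mathcal R_A=\mathcal R$. The operator $\mathcal H_A$ has no eigenvalues on $PH^1$, and it vanishes on $\widehat N$. Since $c<\sqrt\mu$, Proposition 4.3 shows that $d$ has no zeros in $S_c$.

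We use the weighted Wiener lemma [GRS]: for $\beta=0$, a function in $1+\mathcal M^{\rm ac}$ without real zeros has its reciprocal in $1+\mathcal M^{\rm ac}$. Thus $d^{-1}\mathcal C$ is a bounded inverse of $T^\sharp$ on $Y_1$ for $\beta=0$.

For $a\in\mathcal M$, set

$$
\|a\|_{(x)}=\int\big\langle|s|-|x|\big\rangle^\gamma\,|\hat a|(ds).
$$

**Proposition 5.1.** *Let $\beta=0$. There are $\phi_1,\phi_2\in Y_0$ with $T\phi_j=\phi_j^0$, such that*

$$
\sup_x\|\phi_j(x,\cdot)\|_{(x)}<\infty,\qquad\|\langle\phi_j(\cdot,k),f\rangle\|_{L^2_k}\lesssim\|f\|_2\quad(f\in L^1\cap L^2),\tag{5.1}
$$

$$
\sum_j\phi_j(x,0)\phi_j(y,0)^*=\sum_l\Psi^{(l)}(x)\Psi^{(l)}(y)^* .\tag{5.2}
$$

*Proof.* Since $|k^{-1}\sin kx|_x\lesssim|x|$, both functions $\zeta^{-1}\phi_j^0$ belong to $Y_1$. Define

$$
v_j=(T^\sharp)^{-1}(\zeta^{-1}\phi_j^0),\qquad\phi_j=\Pi v_j+\zeta(I-\Pi)v_j .
$$

By (4.2), $T\phi_j=\phi_j^0$. That is,

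$$
\phi_j=\phi_j^0+G\mathcal W\Pi v_j+\zeta G\mathcal W(I-\Pi)v_j .
$$

The first component is bounded in $|\cdot|_x$. Indeed, $\Pi v_j\in Y_0$, and the last term is controlled by (3.3) and the bound for $\zeta G_1$. Lemma 3.2(3) now gives $\phi_j\in Y_0$.

Next we use $\phi_j=\phi_j^0+G\mathcal W\phi_j$. The term $\phi_j^0$ is a combination of $e^{\pm ik|x|}$ with coefficients bounded in $\mathcal M$. On the support of $\Gamma_1$ we have $|s-|x||\le|y|+\tau$. Therefore, as in Lemma 3.1,

$$
\|G_1b\|_{(x)}\lesssim\langle y\rangle^{1+\gamma}|b|_y,\qquad\|G_2b\|_{(x)}\lesssim\|b\|_{(y)} .
$$

The first inequality and (3.3) bound the first component of $\phi_j$ in $\|\cdot\|_{(x)}$. Since $\|b\|_{(y)}\lesssim\langle y\rangle^\gamma|b|_y$, it follows that

$$
\|(\mathcal W\phi_j)_2(y)\|_{(y)}\lesssim|V_2|+\langle y\rangle^\gamma(|V_1|+\chi)\in L^1 .
$$

This bounds the second component.

For fixed $y$, Schur's test in $(x,s)$ shows that $\Gamma_1$ and $\Gamma_2$ define operators on $L^2$ with norms $O(\langle y\rangle)$ and $O(1)$, respectively. Plancherel's theorem, Minkowski's inequality and (3.3) give the $L^2$ bound in (5.1).

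At $k=0$ we have $\phi_j=\Pi v_j$, and

$$
\zeta^{-1}\phi_j^0=\tfrac12(a_j^+p_++a_j^-p_-)\underline e_1,\qquad a_1=(1,1),\quad a_2=(i,-i).
$$

By (4.1) and (4.3),

$$
(\Psi,\phi_j(\cdot,0))_\infty=\tfrac12\sum_\pm\overline{\Psi_1(\pm\infty)}\,a_j^\pm,\qquad\Psi\in\mathcal R .
$$

The vectors $a_1,a_2$ are orthonormal for one half of the standard inner product on $\mathbb C^2$. Parseval's identity gives (5.2). ∎

**Proposition 5.2.** *We have $Pe^{it\mathcal H}P=U_t+\sigma_1U_{-t}\sigma_1$, where for $f,g\in C_c^\infty$*

$$
\langle g,U_tf\rangle=\frac{e^{it\mu}}{2\pi}\int_{\mathbb R}e^{itk^2}\sum_j\langle g,\phi_j(\cdot,k)\rangle\,[\phi_j(\cdot,k),f]\,dk .\tag{5.3}
$$

*Proof.* Set $\Phi(z)=\langle g,(\mathcal H_A-z)^{-1}Pf\rangle$. On the range of $P$, the operator $\mathcal H_A-z$ is injective and Fredholm of index zero for $z\notin\Sigma$. Thus $\Phi$ is analytic on $\mathbb C\setminus\Sigma$. By (2.1) and the Born series, $\Phi(z)=O(|z|^{-1/2})$ at infinity.

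Put $h=\sigma_3Pf$. For $k\in S_c\setminus\{0\}$, define

$$
u_k=T(k)^{-1}G(k)h=d^{-1}(I-\Pi+\zeta^{-1}\Pi)\,\mathcal C\,Gh\in X_0 .
$$

When $\operatorname{Im}k>0$, we have $u_k\in H^1$ and $\Phi(\mu+k^2)=\langle g,u_k\rangle$. By Lemma 4.2 with $\beta=c$, the function $k\langle g,u_k\rangle$ is continuous on $S_c$. Hence $\Phi$ has continuous boundary values on $(\mu,\infty)$ and is $O(|z-\mu|^{-1/2})$ near $\mu$. The negative half-line is handled by conjugation with $\sigma_1$.

For real $k\ne0$, put $q=h+\mathcal Wu_{-k}$, so that $u_{-k}=G(-k)q$. Then

$$
T(k)(u_k-u_{-k})=(G(k)-G(-k))q,\qquad\langle\phi_j^0,q\rangle=\langle\phi_j,q-\mathcal WG(-k)q\rangle=\langle\phi_j,h\rangle .
$$

Moreover $P\phi_j=\phi_j$, because $\phi_j$ is a bounded solution of $\mathcal H_A\phi_j=(\mu+k^2)\phi_j$ and $\mathcal H_A\widehat N=0$. Thus (3.2) gives

$$
u_k-u_{-k}=\frac ik\sum_j\phi_j(\cdot,k)\,[\phi_j(\cdot,k),f].
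$$

In particular, the sum in (5.3) is even in $k$. It is integrable by (5.1).

Cauchy's formula now represents $\Phi(z)$ as $\int_\Sigma(\lambda-z)^{-1}d\sigma(\lambda)$ for a finite complex measure $\sigma$. On the half-line $\lambda=\mu+k^2$, $k>0$,

$$
d\sigma=\frac1\pi\sum_j\langle g,\phi_j\rangle[\phi_j,f]\,dk .
$$

By Lemma 2.4(4) and uniqueness of Laplace transforms, $\langle g,Pe^{it\mathcal H}Pf\rangle=\int e^{it\lambda}d\sigma$. Splitting $\Sigma$ into its two halves proves the proposition. ∎

*Proof of Theorem 1.3.* It suffices to treat $U_t$. The $L^2$ bound follows from (5.1) and (5.3).

Insert $e^{-\varepsilon k^2}$ into (5.3), evaluate the Gaussian integral, and let $\varepsilon\to0$. This gives the kernel

$$
U_t(x,y)=\frac{e^{it\mu}}{\sqrt{-4\pi it}}\sum_j\iint e^{-i(s-s')^2/4t}\,\hat\phi_j(x,ds)\,\hat\phi_j(y,ds')^*\,\sigma_3 .\tag{5.4}
$$

It is continuous, because $\phi_j^0$ is explicit and $\phi_j-\phi_j^0$ is continuous in $x$ with values in $\mathcal M$. The bound (1.1) follows from (5.1).

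By (5.2), replacing the exponential inside the integral by $e^{-i(x^2+y^2)/4t}$ produces $\widetilde F_t^+$. We have

$$
|(s-s')^2-x^2-y^2|\le|s^2-x^2|+|s'^2-y^2|+2|ss'|\lesssim\langle x\rangle\langle y\rangle\big\langle|s|-|x|\big\rangle^2\big\langle|s'|-|y|\big\rangle^2 .
$$

Since $|e^{ia}-1|\le2|a|^{\gamma/2}$ for real $a$, estimate (5.1) yields (1.3). The same inequality gives

$$
|\widetilde F_t-F_t|\lesssim|t|^{-(1+\gamma)/2}(x^2+y^2)^{\gamma/2},
$$

and (1.2) follows. ∎

## 6. Eigenvalues in the essential spectrum

*Proof of Theorem 1.4.* For (1)⇒(2), take $Z=PL^1$ in Theorem 1.3. The implication (2)⇒(3) is trivial.

Assume (3), and let $\mathcal D=L^1\cap H^1$. The space $E=\{u\in L^\infty:[u,Z]=0\}$ is finite dimensional, and $Z\cap H^1$ is dense in $Z$. Invariance of the Krein form and duality give

$$
\operatorname{dist}_{L^\infty}(e^{-it\mathcal H}g,E)\le\varepsilon(t)\|g\|_1,\qquad g\in\mathcal D .
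$$

Fix $z\in i\mathbb R$ with $|z|$ large. The Born series shows that $R=(\mathcal H-z)^{-1}$ is bounded on $L^\infty$ and maps $\mathcal D$ into itself. Let $\mathcal E_n$ be the family of finite dimensional subspaces $E'\subset L^\infty$ such that

$$
\operatorname{dist}(e^{-it\mathcal H}g,E')\to0\quad\text{as }t\to+\infty,\qquad\text{for all }g\in R^n\mathcal D .
$$

This family contains $E$.

If $E'$ is finite dimensional and $E''$ is closed, then

$$
\operatorname{dist}(u,E'\cap E'')\le C\big(\operatorname{dist}(u,E')+\operatorname{dist}(u,E'')\big).
$$

Indeed, the seminorms $\operatorname{dist}(\cdot,E'')$ and $\operatorname{dist}(\cdot,E'\cap E'')$ have the same kernel on $E'$, so they are equivalent there. Hence $\mathcal E_n$ is closed under intersections, and under intersection with $C_0$. It therefore has a smallest element $E_n\subset C_0$.

Both $E_n$ and $RE_n$ belong to $\mathcal E_{n+1}$, so $E_{n+1}\subset E_n\cap RE_n$. For some $n$ the dimensions stabilize, and then $E_n=RE_n$. Thus $E_n$ is a finite dimensional subspace of $C_0$ that is invariant under $\mathcal H$. Applying Lemma 2.2 along its Jordan chains gives $E_n\subset N$.

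Suppose $N^\circ\ne\{0\}$. Choose an eigenfunction $\psi\in N^\circ$ with real eigenvalue $\lambda$, and take $g=R^n\sigma_3\psi$. Since $\psi\in L^1$ and $[\psi,E_n]=0$, we have $[\psi,e^{-it\mathcal H}g]\to0$. But

$$
[\psi,e^{-it\mathcal H}g]=e^{-it\lambda}(\lambda-z)^{-n}\|\psi\|_2^2 .
$$

This contradiction proves (1). ∎

*Proof of Theorem 1.5(1).* By scaling, we may assume that $\kappa=\sqrt{\lambda+\mu}$ is small. For $s\ge0$, consider $-\partial_x^2+s\mathbf 1_{(1/4,1/3)}$ on $[0,1]$ with the boundary conditions

$$
y'(0)=0,\qquad y'(1)=-\kappa y(1).
$$

Let $\lambda_-<\lambda_+$ be its first two eigenvalues. Normalize their real eigenfunctions by $y_\pm(1)=1$, and put $n_\pm=\int_0^1y_\pm^2$. These quantities are continuous in $s$.

As $s\to\infty$, the forms increase to the problem on $(0,\frac14)\cup(\frac13,1)$ with Dirichlet conditions at $\frac14$ and $\frac13$. The eigenvalues converge. The $L^2$-normalized eigenfunctions are bounded in $H^1$ and converge uniformly, up to sign.

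The first eigenvalue on $(0,\frac14)$ is $(2\pi)^2$. For small $\kappa$, the first two on $(\frac13,1)$ are close to $(3\pi/4)^2$ and $(9\pi/4)^2$. Thus the limiting second eigenfunction vanishes at $1$, while the first does not. Consequently $n_+\to\infty$, and $n_-$ stays bounded.

Monotonicity in $s$ gives $\lambda_+\ge\pi^2$ and $\lambda_-\le(3\pi/4)^2+o(1)$ as $\kappa\to0$. Hence $\Lambda=(\lambda_+-\lambda_-)/2$ stays in a compact subset of $(\lambda,\infty)$. Define $\vartheta\in(0,\pi/4)$ by $\Lambda\cos2\vartheta=\lambda$. On $[-1,1]$, set

$$
V_1=\mu+\frac{\lambda_++\lambda_-}2-s\mathbf 1_{1/4<|x|<1/3},\qquad V_2=\Lambda\sin2\vartheta,
$$

and let both potentials vanish elsewhere.

The matrix $\lambda\sigma_3+V_2\sigma_1$ has eigenvalues $\pm\Lambda$, with eigenvectors $w_+=(\cos\vartheta,\sin\vartheta)^\top$ and $w_-=(-\sin\vartheta,\cos\vartheta)^\top$. Hence $b_\pm=y_\pm w_\pm$ extend to even solutions of $\mathcal Hb=\lambda b$ on $\mathbb R$. For $|x|>1$, their first components grow at most linearly, and their second components are multiples of $e^{-\kappa|x|}$.

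The combination $\psi=\sin\vartheta\,b_++\cos\vartheta\,b_-$ equals $e^{-\kappa(|x|-1)}\underline e_2$ for $|x|>1$. It is therefore an eigenfunction, and uniqueness for ODEs shows that it spans the eigenspace. Using $\int_0^1y_+y_-=0$, we compute

$$
\tfrac12[\psi,\psi]=\cos2\vartheta\,(n_+\sin^2\vartheta-n_-\cos^2\vartheta)-\frac1{2\kappa},\qquad\tfrac12[\psi,b_-]=-\cos\vartheta\Big(n_-\cos2\vartheta+\frac1{2\kappa}\Big)<0 .
$$

At $s=0$, we have $n_+\to\frac12$ as $\kappa\to0$, so $[\psi,\psi]<0$. As $s\to\infty$, we have $[\psi,\psi]\to+\infty$. Choose $s$ with $[\psi,\psi]=0$.

If $(\mathcal H-\lambda)v=\psi$ had a solution in $H^1$, that solution would decay exponentially. We would get $[\psi,b_-]=[v,(\mathcal H-\lambda)b_-]=0$, which is false. Thus $N_\lambda=\mathbb C\psi$. Since $\psi$ is Krein orthogonal to itself and to all other root spaces, $\psi\in N^\circ$. ∎

*Proof of Theorem 1.5(2).* Let $\eta_\varepsilon\ge0$ be an even, compactly supported mollifier. Put

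$$
q=\eta_\varepsilon(x)-\tfrac12\eta_\varepsilon(x-1)-\tfrac12\eta_\varepsilon(x+1),\qquad\psi_1=-\tfrac12|\cdot|*q,\qquad\psi_2=\frac{e^{-m|\cdot|}}{2m}*q .
$$

Since $\int q=\int xq=0$, the function $\psi_1$ has compact support. As $\varepsilon\to0$, the sum $u=\psi_1+\psi_2$ converges uniformly to a function with values

$$
\frac12+\frac{1-e^{-m}}{2m}>0\quad\text{at }0,\qquad-\frac{(1-e^{-m})^2}{4m}<0\quad\text{at }\pm1 .
$$

For small $\varepsilon$, the potential $V=q/u$, extended by zero off the support of $q$, is therefore non-negative and in $C_c^\infty$. With $V_1=V_2=V$, we have $W\ge0$, $L_-=-\partial_x^2+\mu$, and $\mathcal H\psi=\mu\psi$. ∎

## 7. Optimality of the decay assumptions

*Proof of Theorem 1.5(3).* Let $\psi=\langle x\rangle^{-1/4}$, $V_1=-\psi''/\psi$ and $H=-\partial_x^2-V_1\ge0$. Then $\mathcal H=\operatorname{diag}(H+\mu,-H-\mu)$. There are no positive eigenvalues of $H$, since $V_1\in L^1$. No nonzero combination of the zero energy solutions $\psi$ and $\psi\int_0^x\psi^{-2}$ is in $L^2$. Thus there are no eigenvalues.

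For $u=e^{-r|x|}\psi$ and small $r>0$,

$$
\langle u,(H+r^2)u\rangle=2r^2\int e^{-2r|x|}\psi^2\lesssim r^{3/2}.
$$

By Cauchy–Schwarz, $\langle g,(H+r^2)^{-1}g\rangle\gtrsim r^{-3/2}$ for any fixed nonzero $0\le g\in C_c^\infty$. On the other hand, (1.1) and a Laplace transform would give $|\langle g,(H-ir^2)^{-1}g\rangle|\lesssim r^{-1}$. These bounds are incompatible, because

$$
\frac1{\lambda+r^2}\le\operatorname{Re}\frac1{\lambda-ir^2}+\operatorname{Im}\frac1{\lambda-ir^2},\qquad\lambda\ge0 .
$$

∎

*Proof of Theorem 1.5(4).* We prescribe an even resonance $\Psi$ and define the potentials by

$$
W\Psi=(-\Psi_1'',\ 2\mu\Psi_2-\Psi_2'')^\top .
$$

This determines $V_1,V_2$ as long as $\Psi_1>|\Psi_2|$. Let $\varepsilon>0$ be small.

For the first class, take $\Psi=(1+\varepsilon\langle x\rangle^{-\theta})\underline e_1$. For the second, take $\Psi_2=\varepsilon\langle x\rangle^{-1-\theta/2}$ and $q=\Psi_2(2\mu\Psi_2-\Psi_2'')$, and solve

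$$
\Psi_1(x)=1-\int_x^\infty(y-x)\frac{q(y)}{\Psi_1(y)}\,dy,\qquad x\ge0,
$$

by contraction. Cut off $\Psi_1-1$ smoothly within $[0,1]$ so that it vanishes near $0$, and extend evenly. Then $V_1=-(\Psi_1\Psi_1''+q)/(\Psi_1^2-\Psi_2^2)$ vanishes for $|x|\ge1$, and $V_2=O(\varepsilon\langle x\rangle^{-1-\theta/2})$.

In both cases $(D_{\gamma'})$ holds for all $\gamma'<\theta$. For some $a\ne0$,

$$
\Psi_1^2-1\sim a|x|^{-\theta},\qquad\Psi'=O(\langle x\rangle^{-1-\theta}),\qquad\Psi_2=O(\langle x\rangle^{-1-\theta/2}).\tag{7.1}
$$

The integral equations in Lemma 2.2, used on both half-lines with $h=0$, give $\|u\|_\infty\lesssim\varepsilon\|u\|_\infty$ for any eigenfunction with eigenvalue in $\Sigma$. There are therefore no such eigenvalues. Hence $N^\circ=\{0\}$, and $\Psi$ is a unit vector spanning the even part of $\mathcal R$. The odd part does not contribute to $\widetilde F_t(0,y)$.

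Suppose the asserted bound holds for some $\gamma>\theta$ and $n$. We may take $\gamma\le2$ and $n\ge2$, so it also holds with $\widetilde F_t$ in place of $F_t$. Take its geometric mean with (1.3) for $\gamma'$. First make the weight of the assumed bound small, and then take $\gamma'$ close to $\theta$. We obtain

$$
|K_t(0,y)-\widetilde F_t(0,y)|\lesssim|t|^{-(1+\gamma_1)/2}\langle y\rangle^\sigma,\qquad|t|\ge1,
$$

where $\theta<\gamma_1<2$, $\gamma_1\ne1$ and $\theta/2<\sigma<\min(\theta,1)$.

Put $\eta=re^{-i\pi/4}$ and $z=\mu-\eta^2=\mu+ir^2$, with $r\downarrow0$. We use

$$
(\mathcal H-z)^{-1}P=i\int_0^\infty e^{itz}e^{-it\mathcal H}P\,dt .
$$

The contributions of the discrete spectrum and of the term of $\widetilde F_t$ at $-\mu$ are analytic in $z$ near $\mu$, uniformly in $y$. Thus the first row of the kernel of $(L-z\sigma_3)^{-1}$ at $x=0$ is

$$
\frac{e^{-\eta|y|}}{2\eta}\Psi_1(0)\Psi(y)^\top+b(y)+O(r^{\gamma_1-1}\langle y\rangle^\sigma),\tag{7.2}
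$$

where $b$ is independent of $r$ and $|b|\lesssim\langle y\rangle^\sigma$.

For $u=e^{-\eta|x|}\Psi$, we have $(L-z\sigma_3)u=2\eta h_\eta$, where

$$
h_\eta=\Psi(0)\delta_0+e^{-\eta|x|}\big(\operatorname{sgn}(x)\Psi'-\eta\Psi_2\,\underline e_2\big).
$$

Integration by parts and (7.1) give

$$
\int u^\top h_\eta=\eta\int e^{-2\eta|x|}\Psi_1^2,\qquad\int\langle y\rangle^\sigma|h_0|<\infty,\qquad\int\langle y\rangle^\sigma|h_\eta-h_0|\lesssim r^{\theta-\sigma}.
$$

Applying (7.2) to $2\eta h_\eta$ must return $u_1(0)=\Psi_1(0)\ne0$. Therefore

$$
\eta\int e^{-2\eta|x|}(\Psi_1^2-1)\,dx=C\eta+O(r^{\gamma_1}+r^{1+\theta-\sigma})=C\eta+o(r^\theta).
$$

By (7.1), however, the left side equals $C'\eta+2^\theta a\,\Gamma(1-\theta)\eta^\theta+o(r^\theta)$. Since $a\ne0$ and $\theta\ne1$, this is a contradiction. ∎
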